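\documentclass{amsart}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{leer}[thm]{}

\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ke}{Ker}
\numberwithin{equation}{section}

\title{On commutators of matrices over Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 15A24, 15B33, 13F05.}
\thanks{Keywords: commutators, trace zero matrices, Dedekind domains, local-global principle}

\begin{document}

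\begin{abstract}
A. Stasinski \cite{St1} showed that a matrix of trace zero over a principal ideal domain is a commutator, and he asked whether this remains true over Dedekind domains. We prove that it does, for matrices of every size and also for endomorphisms of projective modules. On a one-dimensional Noetherian domain with singular points, the same holds for the matrices which are not scalar at these points, but not for all matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring and $P$ a finitely generated projective $R$-module of constant rank $n$. We write $\End P$ for the algebra of its endomorphisms and $\tr$ for the trace. For $P=R^n$ this is the algebra of $n\times n$ matrices over $R$.

\begin{defn}
An element $A\in\End P$ is called a {\bf commutator} if $A=[X,Y]:=XY-YX$ for some $X,Y\in\End P$.
\end{defn}

Every commutator has trace zero. Over a field, the converse is a theorem of K. Shoda \cite{Sh} (in characteristic zero) and of A. A. Albert and B. Muckenhoupt \cite{AM}. Over $\Z$, it is due to T. J. Laffey and R. Reams \cite{LR}. Over polynomial rings in three variables it is false, as D. Lissner \cite{Li1} discovered. A. Stasinski \cite{St1} obtained the following

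\begin{thm}\label{pid}
Over a principal ideal domain, every square matrix of trace zero is a commutator.
\end{thm}

In the same paper he posed the problem whether this holds over every Dedekind domain. For $2\times2$ matrices the answer is positive, by Lissner's work on outer product rings \cite{Li2}. To our knowledge, the problem has remained open for each $n\ge3$; see \cite{Su} for further results and questions. The proofs of Theorem \ref{pid} bring the matrix to a normal form in which one entry divides all entries off the diagonal. If the ideal class group is not trivial, such a form need not exist.

Here we solve Stasinski's problem.

\begin{thm}\label{main}
Let $R$ be a Dedekind domain and $P$ a finitely generated projective $R$-module. Then every $A\in\End P$ with $\tr A=0$ is a commutator.
\end{thm}

The patching step of the proof resembles that in J. Leiterer's local-global theorem for the similarity of holomorphic matrices on one-dimensional Stein spaces \cite[Theorem 1.3]{Le}. He starts with a solution which is acceptable outside a discrete set. At each point of that set, he joins it by a path to the required local solution, writes the path as a finite product, and inserts a cut-off function in every factor \cite[Lemma 5.1]{Le}.

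The equation $A=[X,Y]$ is an infinitesimal similarity problem: it says that $I-\varepsilon Y$ conjugates $X$ into $X+\varepsilon A$, where $\varepsilon^2=0$. We also solve it by patching local solutions. The analogue of the cut-off function is an element of the quotient field which is close to $1$ at some primes and close to $0$ at others. The paths, however, must now be polynomial, and our local solutions involve two determinants which must not vanish. A polynomial without zeros is constant. The main step is therefore to construct paths of solutions along which these determinants do pass through zero (Lemmas \ref{path2} and \ref{path1}).

As in \cite{Le}, the method is not confined to the smooth case. We need only that $R$ is {\em $h$-local}:
\begin{itemize}
\item[(H)] $R$ is a domain, not a field, and $R/yR$ is a finite product of local rings for each $y\in R\setminus\{0\}$.
\end{itemize}
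All one-dimensional Noetherian domains satisfy (H), and so do all valuation domains which are not fields. For $A\in\End P$, let $\ia(A)$ be the smallest ideal modulo which $A$ is scalar, and $\ib(A)$ the smallest ideal modulo which $A$ is zero. If $A$ is a matrix, then $\ib(A)$ is generated by its entries, and $\ia(A)$ by the entries off the diagonal and the differences of the diagonal entries. Both ideals are finitely generated and compatible with localization. In Sections \ref{criterion}--\ref{global} we prove

\begin{thm}\label{general}
Let $R$ satisfy {\em (H)}, and let $A\in\End P$ with $\tr A=0$. If each of the ideals $\ia(A)$ and $\ib(A)$ is zero or invertible, then $A$ is a commutator.
\end{thm}

The condition on the ideals is automatic in a Pr\"ufer domain. So Theorem \ref{main} follows, the case of a field being known. We also obtain

\begin{cor}\label{singular}
Let $R$ be a one-dimensional Noetherian domain, e.g., an order in a number field or the coordinate ring of an irreducible affine curve. Suppose $A\in\End P$ has trace zero and is not scalar modulo any maximal ideal $\p$ for which $R_\p$ is not a discrete valuation ring. Then $A$ is a commutator.
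\end{cor}

Indeed, if $A$ is not scalar modulo $\p$, then both ideals become the unit ideal in $R_\p$. Hence they are locally principal. The hypothesis at the singular points cannot be dropped, whatever $n\ge2$ is (Section \ref{counter}).

For principal ideal domains and $n\ge3$, Stasinski \cite{St2} showed later that $X$ and $Y$ can be chosen with trace zero. In Section \ref{traceless} we prove

\begin{thm}\label{sl}
In the situation of Theorem \ref{general}, let $n\ge3$ and $n\ne0$ in $R$. Then $A=[X,Y]$ with $\tr X=\tr Y=0$.
\end{thm}

In particular, if $R$ is the ring of integers of a number field and $n\ge3$, then each element of the Lie algebra $\mathfrak{sl}_n(R)$ is a single bracket. We do not decide whether the assumption $n\ne0$ is needed in Theorem \ref{sl}, and we prove nothing about two-dimensional rings such as $k[x,y]$.

\section{Notations}

Up to the end of Section \ref{traceless}, $R$ satisfies (H), $K$ is its quotient field, $\overline K$ is an algebraic closure of $K$, and $V=P\otimes_RK$. Note that $R$ is infinite.

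By a {\em prime} we mean a maximal ideal $\p$ of $R$. ``Almost all'' means all but finitely many. By (H), each element of $K\setminus\{0\}$ is a unit of $R_\p$ for almost all $\p$. Consequently, each basis of $V$ is a basis of $P_\p$ for almost all $\p$. A number, vector or matrix over $K$ is {\em $\p$-integral} if its entries lie in $R_\p$.

The sets $yR_\p$, $y\in R\setminus\{0\}$, form a basis of neighborhoods of zero for a field topology on $K$. Expressions like ``$\p$-open'' and ``close at $\p$'' refer to this topology. Rational maps over $K$ are continuous where they are defined.

An endomorphism of an $n$-dimensional vector space is {\em regular} if its minimal polynomial has degree $n$. It is equivalent that it has a cyclic vector, or that its eigenspaces over the algebraic closure are one-dimensional. The commutant of a regular endomorphism has dimension $n$.

If $u$ is a vector and $\ell$ a linear form, then $u\otimes\ell$ is the map $x\mapsto\ell(x)u$.

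\section{Preparations concerning approximation}

For $r\ge2$, let $\Gamma_r$ be the group of all matrices in $\mathrm{SL}(r,K)$ which fix the first basis vector.

\begin{lem}\label{approx}
Let $S$ be a finite set of primes, let $M$ be $K^N$ or $\Gamma_r$, and let $U_\p\subseteq M$, $\p\in S$, be non-empty $\p$-open sets. Then $\bigcap_{\p\in S}U_\p$ contains a point which is $\p$-integral for all $\p\notin S$. If $M=K^N$, this intersection is Zariski dense.
\end{lem}

\begin{proof}
First let $M=K$. Choose $x_\p\in K$ and $y,d\in R\setminus\{0\}$ such that $x_\p+yR_\p\subseteq U_\p$ and $dx_\p\in R$ for all $\p\in S$. By (H), there is $z\in R$ which is congruent modulo $dyR_\p$ to $dx_\p$ if $\p\in S$, and to $0$ if $\p\notin S$. Then $x=z/d$ is the required point. For $M=K^N$ we argue coordinatewise. The intersection then contains a set of the form $x+yR^N$, which is Zariski dense.

The group $\Gamma_r$ is generated by the elementary matrices $E_{ij}(x)$ with $j\ge2$. Inserting factors $E_{ij}(0)$, we find a word
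\[
\omega(x_1,\dots,x_N)=E_{i_1j_1}(x_1)\cdots E_{i_Nj_N}(x_N)
\]
which takes a value in each of the sets $U_\p$. Now apply the first case to the sets $\omega^{-1}(U_\p)\subseteq K^N$.
\end{proof}

The next lemma is a variant of the familiar proof of strong approximation for the complement of a set of codimension two in affine space (cf. \cite{CX}). The number $s$ in its proof plays the part of the cut-off function.

\begin{lem}\label{line}
Let $h:K^N\to K^k$ be a polynomial map whose zero set in $\overline K^N$ has codimension at least two. For each prime $\p$, let $G_\p\subseteq K^N$ be non-empty and $\p$-open. Suppose that, for almost all $\p$, the set $G_\p$ contains each $x\in R_\p^N$ with $h(x)\not\equiv0\bmod\p$. Then $\bigcap_\p G_\p\ne\emptyset$.
\end{lem}

\begin{proof}
Choose $x_0\in K^N$ with $h(x_0)\ne0$. The set $S$ of all $\p$ with $x_0\notin G_\p$ is finite. The lines joining $x_0$ to the zeros of $h$ are contained in a hypersurface. By Lemma \ref{approx}, there is a point $x_1\in\bigcap_{\p\in S}G_\p$ outside this hypersurface. Set
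\[
x(s)=x_0+s(x_1-x_0).
\]
The components of $h(x(s))$ have no common zero in $\overline K$, so they generate the unit ideal of $K[s]$. Hence there is a finite set $S'\supseteq S$ such that $x(s)\in G_\p$ whenever $\p\notin S'$ and $s\in R_\p$. By Lemma \ref{approx}, we can take $s\in K$ close to $1$ at the primes in $S$, close to $0$ at the primes in $S'\setminus S$, and integral at all other primes. Then $x(s)\in G_\p$ for all $\p$.
\end{proof}

Taking $h=\mathrm{id}_V$ and $G_\p=P_\p\setminus\p P_\p$, we recover Serre's splitting theorem for our rings:

\begin{cor}\label{split}
If $n\ge2$, then $P$ contains an element which is non-zero modulo every prime. Hence $P\cong R^{n-1}\oplus\q^{-1}$ for some invertible ideal $\q\subseteq R$.
\end{cor}

\section{A criterion and two special cases of Theorem \ref{general}}\label{criterion}

The following criterion goes back to \cite{LR} and \cite{St1}.

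\begin{prop}\label{crit}
Let $A,X\in\End P$. Suppose that $X$ is regular modulo every prime and that
\begin{equation}\label{traces}
\tr(X^iA)=0\quad\text{for}\quad 0\le i\le n-1.
\end{equation}
Then $A=[X,Y]$ for some $Y\in\End P$.
\end{prop}

\begin{proof}
Membership in the submodule $[X,\End P]$ can be tested locally. So let $R$ be local with maximal ideal $\p$. Since $I,X,\dots,X^{n-1}$ are linearly independent modulo $\p$, the solutions $A$ of \eqref{traces} form a direct summand $N$ of $\End P$ of rank $n^2-n$. The map $Y\mapsto[X,Y]$ takes values in $N$, and it has rank $n^2-n$ modulo $\p$. By Nakayama's lemma, its image is $N$.
\end{proof}

Theorem \ref{general} is trivial if $A=0$, and hence if $n=1$. Let $A\ne0$.

\begin{leer}\label{two}
{\em Proof of Theorem \ref{general} for $n=2$.}
The linear form $X\mapsto\tr(XA)$ maps the projective module $(\End P)/RI$, which has rank $3$, onto the invertible ideal $\ib(A)$. Its kernel is therefore a direct summand of rank $2$. By Corollary \ref{split}, there is $X\in\End P$ with $\tr(XA)=0$ which is not scalar modulo any prime. A non-scalar $2\times2$ matrix is regular, so Proposition \ref{crit} applies.
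\qed
\end{leer}

\begin{leer}\label{scalar}
{\em Proof of Theorem \ref{general} for scalar $A$.}
By Corollary \ref{split}, we may write
\[
P=Re_1\oplus\dots\oplus Re_{n-1}\oplus\q^{-1}e_n.
\]
By Lemma \ref{approx}, there is $b\in\q$ which generates $\q R_\p$ for each prime $\p\supseteq\q$. Define $X\in\End P$ by $Xe_j=e_{j+1}$ for $j<n$ and $Xe_n=be_1$. Modulo any prime, $X$ is a weighted cyclic shift with at most one zero weight, and so it is regular. Moreover, $\tr X^i=0$ for $0<i<n$. Since $A$ is scalar and $\tr A=0$, this gives \eqref{traces}.
\qed
\end{leer}

\section{Local solutions and two paths}\label{local}

In this section and the next one, $n\ge3$, $\tr A=0$, and the ideals $\ia=\ia(A)$ and $\ib=\ib(A)$ are invertible. In particular, $A$ is not scalar.

\begin{lem}\label{vector}
There is $v\in V$ with the following property. For each prime $\p$, the module $P_\p$ has a basis $e_1,\dots,e_n$ such that $e_1\in Kv$ and
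\begin{equation}\label{basis}
Ae_1=\lambda e_1+ae_2,\qquad\text{where}\quad\lambda,a\in R_\p\quad\text{and}\quad aR_\p=\ia R_\p.
\end{equation}
\end{lem}

\begin{proof}
Given $\p$, write $A=\lambda I+aA'$, where $a$ generates $\ia R_\p$ and $A'\in\End P_\p$. Then $A'$ is not scalar modulo $\p$. Let $G_\p$ be the set of all non-zero multiples of those vectors $e\in P_\p$ for which $e$ and $A'e$ are linearly independent modulo $\p$. This set is non-empty and $\p$-open. It is enough to find $v\in\bigcap_\p G_\p$, for then we can take $e_1=e$ and $e_2=A'e$.

Set $h(x)=x\wedge Ax$. For almost all $\p$, the set $G_\p$ contains each $x\in P_\p$ with $h(x)\not\equiv0\bmod\p$. The zero set of $h$ is the union of the eigenspaces of $A$ over $\overline K$. If these have codimension at least two, Lemma \ref{line} gives $v$.

Otherwise $A-\nu I$ has rank one for some $\nu\in\overline K$. In a basis of $V$ with $A_{21}\ne0$, we have $A_{21}(A_{33}-\nu)=A_{23}A_{31}$. So $\nu\in K$, and $A=\nu I+x_0\otimes\varphi$ over $K$. The form $\varphi$ has no zero in $G_\p$. Hence each $G_\p$ meets the affine hyperplane $\{\varphi=1\}$. This hyperplane has dimension at least two and contains at most one zero of $h$. We apply Lemma \ref{line} to it.
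\end{proof}

\begin{defn}\label{chart}
Fix such a vector $v$, and set $r=n-1$ and $c=Av$. Choose a complement $E$ of $Kv$ in $V$ with $c\in E$, and identify $E$ with $V/Kv$. With respect to $V=Kv\oplus E$, we have
\[
A=\begin{pmatrix}0&*\\c&B\end{pmatrix},\qquad B\in\End E.
\]
Choose a linear form $\ell\ne0$ on $E$ with $\ell(c)=0$, and take it so that $\ell B\ne0$ if this is possible. Fix a basis $u_1,\dots,u_r$ of $E$ such that $u_1=c$, $\ell(u_r)=1$, and $u_1,\dots,u_{r-1}$ span $F:=\ke\ell$. For $Z\in\End E$, set
\[
\delta(Z)=\det\big(c,Zc,\dots,Z^{r-1}c\big),
\]
computed in this basis. It does not change if $u_r$ is replaced by another vector $u$ with $\ell(u)=1$.

Let $w$ be a linear form on $E$, and $X=\big(\begin{smallmatrix}0&w\\0&Z\end{smallmatrix}\big)$. For $i\ge1$, we have
\begin{equation}\label{linear}
\tr(X^iA)=w(Z^{i-1}c)+\tr(Z^iB).
\end{equation}
So \eqref{traces} holds if and only if
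\begin{equation}\label{system}
w\big(f(Z)c\big)=-\tr\big(Zf(Z)B\big)\quad\text{for all}\quad f\in K[t]\text{ with }\deg f<r.
\end{equation}
If $\delta(Z)\ne0$, this system has exactly one solution $w$, which is a rational function of $Z$. We denote the corresponding $X$ by $X(Z)$. It is the only endomorphism of $V$ which kills $v$, induces $Z$ on $V/Kv$ and satisfies \eqref{traces}.

We say that $Z$ is {\bf good at $\p$} if $\delta(Z)\ne0$, $X(Z)\in\End P_\p$, and $X(Z)$ is regular modulo $\p$. This is a $\p$-open condition on $Z$.
\end{defn}

By Proposition \ref{crit}, we have to find one $Z$ which is good at all primes. Over any field, the matrix $\big(\begin{smallmatrix}0&w\\0&Z\end{smallmatrix}\big)$ is regular if $Z$ is regular and invertible. Therefore \eqref{system} yields

\begin{lem}\label{generic}
For almost all $\p$, each $\p$-integral $Z$ for which $\det Z$ and $\delta(Z)$ are units of $R_\p$ is good at $\p$.
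\end{lem}

Next we solve the problem at a single prime. The matrices which we use for this are of the kind employed in \cite{St2}.

\begin{lem}\label{oneprime}
For each prime $\p$, there is $Z_\p\in\End E$ which is good at $\p$ and satisfies $\det Z_\p\ne0$. If $\ell B=0$, then we can achieve that $\det Z_\p=1$.
\end{lem}

\begin{proof}
Take a basis as in Lemma \ref{vector}. Then $A\equiv\lambda I\bmod a$, and so $\ib R_\p=(a,\lambda)$. This ideal is principal and $R_\p$ is local. Hence one of the following holds:
\begin{itemize}
\item[(a)] $\lambda\in aR_\p$; in this case we set $m=(-1)^{r-1}$.
\item[(b)] $a=m\lambda$ for some $m\in\p R_\p$.
\end{itemize}
In both cases, $m\ne0$ and $m\lambda\in aR_\p$. Define $Z=Z_\p$ on $V/Kv$ by
\[
Ze_j=e_{j+1}\quad(2\le j<n),\qquad Ze_n=me_2.
\]
Since $c$ is a non-zero multiple of $e_2$ modulo $v$, we have $\delta(Z)\ne0$. Moreover, $\det Z=(-1)^{r-1}m$.

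We compute $X(Z)$ in the basis $e_1,\dots,e_n$. Let $B'$ be the lower right $r\times r$ block of $A$, and $w'$ the upper right block of $X(Z)$. As in \eqref{linear}, the conditions \eqref{traces} read
\[
a\,w'(e_{i+1})=-\tr(Z^iB'),\qquad1\le i\le r.
\]
For $i<r$, the right-hand side lies in $aR_\p$, because $B'\equiv\lambda I\bmod a$ and $\tr Z^i=0$. For $i=r$, it equals $m\lambda$, because $Z^r=mI$ and $\tr B'=-\lambda$. So $X(Z)\in\End P_\p$.

In case (a), $Z$ is regular and invertible modulo $\p$, and so $X(Z)$ is regular modulo $\p$. In case (b), we have $w'(e_n)=1$, and $e_2$ is a cyclic vector of $X(Z)$ modulo $\p$.

Finally, let $\ell B=0$. By the choice of $\ell$, all linear forms on $V$ which kill $v$ and $Av$ then vanish on $AV$. So the third row of $A$ in the basis $e_1,\dots,e_n$ is zero. It follows that $\lambda\equiv0\bmod a$. We are in case (a), where $\det Z=1$.
\end{proof}

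Now we construct the two paths. Along the first one, $\delta$ passes through zero while the determinant stays equal to $1$. By the {\em companion operator} of a monic polynomial $f$ of degree $r-1$, we mean the operator $C$ on $F$ with characteristic polynomial $f$ and $Cu_j=u_{j+1}$ for $j<r-1$.

\begin{lem}\label{path2}
There is a polynomial map $Z':K\to\End E$ with
\[
\det Z'(\tau)=1\quad\text{and}\quad\delta\big(Z'(\tau)\big)=\tau
\]
such that, for almost all $\p$, $Z'(\tau)$ is good at $\p$ whenever $0\ne\tau\in\p R_\p$.
\end{lem}

\begin{proof}
We first choose a vector $u$ with $\ell(u)=1$, a monic polynomial $f$ of degree $r-1$, and a regular $Z_0\in\End E$ with $\det Z_0=1$, such that $Z_0$ agrees on $F$ with the companion operator $C$ of $f$ and
\begin{equation}\label{vanish}
\tr\big(Z_0f(Z_0)B\big)=0.
\end{equation}

Suppose $\ell B$ is not a multiple of $\ell$. Then we can take $u$ with $\ell(Bu)=0$. Choose $\gamma\in K\setminus\{0\}$ with $\gamma^r\ne1$, and set
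\[
f=(t-\gamma)^{r-1},\qquad\theta=\gamma^{1-r},\qquad Z_0u=\theta u.
\]
Since $\theta\ne\gamma$, $Z_0$ is regular. Further, $Z_0f(Z_0)=\theta f(\theta)\,u\otimes\ell$, which gives \eqref{vanish}.

Suppose $\ell B$ is a multiple of $\ell$. Then we set
\[
u=u_r,\qquad f=(t-1)^{r-1},\qquad Z_0u=u+c.
\]
This operator is unipotent, with cyclic vector $u$. Since $f(Z_0)$ kills $F$ and takes values in $F$, we have $Z_0f(Z_0)=u'\otimes\ell$ with $u'\in F$. As $\ell(Bu')=0$, we obtain \eqref{vanish} again.

In both cases $C$ is invertible. So there is a linear form $\eta$ on $E$ with $\eta(u)=0$, $\eta(Cu_j)=0$ for $j<r-1$, and $\eta(Cu_{r-1})=1$. Set
\[
Z=Z'(\tau)=(I+\tau\,u\otimes\eta)Z_0.
\]
Then $\det Z=1$, $Zu_j=u_{j+1}$ for $j<r-1$, and $Zu_{r-1}=Cu_{r-1}+\tau u$. Hence $\delta(Z)=\tau$ and $f(Z)c=\tau u$. The system \eqref{system} becomes
\[
w(u_j)=-\tr(Z^jB)\quad(j<r),\qquad\tau\,w(u)=-\tr\big(Zf(Z)B\big).
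\]
By \eqref{vanish}, the right-hand side of the last equation is a polynomial in $\tau$ which vanishes at $0$. So $X(Z'(\tau))$ is a polynomial in $\tau$. Its value at $\tau=0$ is regular, because $Z_0$ is regular and invertible. For almost all $\p$, the coefficients of this polynomial lie in $\End P_\p$, and its value at $0$ remains regular modulo $\p$. For these $\p$ the assertion holds.
\end{proof}

Along the second path, $\delta$ and the determinant pass through zero together.

\begin{lem}\label{path1}
Suppose $\ell B\ne0$. Then there is a polynomial map $Z'':K^2\to\End E$ with
\[
\det Z''(\sigma,\tau)=\sigma\quad\text{and}\quad\delta\big(Z''(\sigma,\tau)\big)=\sigma\tau
\]
such that, for almost all $\p$, $Z''(\sigma,\tau)$ is good at $\p$ whenever $0\ne\sigma\in\p R_\p$ and $\tau$ is a unit of $R_\p$.
\end{lem}

\begin{proof}
Choose $u$ with $\ell(u)=1$ and $\ell(Bu)\ne0$. Let $C$ be the companion operator of $f=(t-1)^{r-1}$. Define $Z=Z''(\sigma,\tau)$ by
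\[
Zu_j=u_{j+1}\quad(j<r-1),\qquad Zu_{r-1}=Cu_{r-1}+\sigma\tau u,\qquad Zu=\sigma u.
\]
Then $\det Z=\sigma$, $\delta(Z)=\sigma\tau$ and $f(Z)c=\sigma\tau u$. On $E/Ku\cong F$, the operator $Z$ induces $C$. So $f(Z)$ takes values in $Ku$, and $Zf(Z)=\sigma f(Z)$. For $\sigma\tau\ne0$, we can therefore cancel $\sigma$ in the last equation of \eqref{system}, and we get
\[
w(u_j)=-\tr(Z^jB)\quad(j<r),\qquad\tau\,w(u)=-\tr\big(f(Z)B\big).
\]
For $\sigma=0$, we have $Z=C\oplus0$ and $f(Z)=f(0)\,u\otimes\ell$. Hence
\[
\tau\,w(u)\in-f(0)\,\ell(Bu)+\sigma K[\sigma,\tau].
\]

Exclude finitely many primes, so that $v,u_1,\dots,u_{r-1},u$ is a basis of $P_\p$, all polynomials which occur have $\p$-integral coefficients, and $\ell(Bu)$ is a unit of $R_\p$. Let $\sigma$ and $\tau$ be as in the statement. Then $X(Z)\in\End P_\p$, and modulo $\p$ we have $Z=C\oplus0$ and $w(u)\ne0$. So the kernel of $X(Z)$ modulo $\p$ is spanned by $v$. The only other eigenvalue is $1$, and its eigenspace embeds into that of $C$, which is one-dimensional. Thus $X(Z)$ is regular modulo $\p$.
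\end{proof}

\section{Proof of Theorem \ref{general}}\label{global}

We keep the assumptions and notations of Section \ref{local}.

\begin{prop}\label{glue}
There is $Z\in\End E$ which is good at all primes. Given a finite set $S_0$ of primes, $Z$ can be chosen arbitrarily close to $Z_\p$ at each $\p\in S_0$.
\end{prop}

\begin{proof}
We introduce coordinates on the set of all $Z$ with $\delta(Z)\ne0$. In the basis $u_1,\dots,u_r$, write
\begin{align*}
\big(c,Zc,\dots,Z^{r-1}c\big)&=g\cdot\mathrm{diag}(1,\dots,1,\delta),\\
\det(tI-Z)&=t^r+\alpha_{r-1}t^{r-1}+\dots+\alpha_1t+(-1)^r\mu,
\end{align*}
where $g\in\Gamma_r$, $\delta=\delta(Z)$ and $\mu=\det Z$. The first matrix conjugates the companion matrix of the second line into $Z$. Hence
\[
Z\longmapsto(g,\alpha,\delta,\mu)\in\Gamma_r\times K^{r-1}\times(K\setminus\{0\})\times K
\]
is a bijection, and a homeomorphism for the topology of each prime. If $g$ and $\alpha$ are $\p$-integral and $\delta,\mu$ are units of $R_\p$, then $Z$ is $\p$-integral.

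Let $S\supseteq S_0$ be a finite set containing the exceptional primes of Lemmas \ref{generic} and \ref{path2} and, if $\ell B\ne0$, those of Lemma \ref{path1}. For $\p\in S$, let $(g_\p,\alpha_\p,\delta_\p,\mu_\p)$ be the coordinates of $Z_\p$; recall that $\mu_\p\ne0$. Goodness at $\p$ is an open condition. So we can fix a product neighborhood of this point which consists of points good at $\p$, and which is as small as we like.

We use Lemma \ref{approx} three times.

First, choose $\tau\in K\setminus\{0\}$ close to $\delta_\p/\mu_\p$ at each $\p\in S$ and integral at all other primes. Let
\[
T'=\{\p\notin S\;\vert\;\tau\in\p R_\p\}.
\]
This set is finite. By Lemma \ref{path2}, $Z'(\tau)$ is good at each $\p\in T'$. Its last two coordinates are $(\tau,1)$. For each $\p\in T'$, fix a product neighborhood of $Z'(\tau)$ which consists of points good at $\p$.

Second, choose $\sigma\in K\setminus\{0\}$ close to $\mu_\p$ at each $\p\in S$, close to $1$ at each $\p\in T'$, and integral at all other primes. If $\ell B=0$, then all $\mu_\p$ are equal to $1$ by Lemma \ref{oneprime}, and we take $\sigma=1$. If these approximations are close enough, then $(\sigma\tau,\sigma)$ lies in the last two factors of the neighborhood fixed at $\p$, for each $\p\in S\cup T'$, and $\sigma$ is a unit at each $\p\in T'$. The set
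\[
T''=\{\p\notin S\;\vert\;\sigma\in\p R_\p\}
\]
is finite and disjoint from $T'$, and it is empty if $\ell B=0$. At each $\p\in T''$, the number $\tau$ is a unit, so $Z''(\sigma,\tau)$ is good at $\p$ by Lemma \ref{path1}. Its last two coordinates are exactly $(\sigma\tau,\sigma)$.

Third, choose $g\in\Gamma_r$ and $\alpha\in K^{r-1}$ close to the first two coordinates of
\[
Z_\p\quad\text{at }\p\in S,\qquad Z'(\tau)\quad\text{at }\p\in T',\qquad Z''(\sigma,\tau)\quad\text{at }\p\in T'',
\]
and integral at all other primes.

Let $Z$ have the coordinates $(g,\alpha,\sigma\tau,\sigma)$. By construction, it is good at each prime in $S\cup T'\cup T''$, and it is close to $Z_\p$ at $\p\in S$. At every other prime, $g$ and $\alpha$ are integral and $\sigma,\tau$ are units. There $Z$ is good by Lemma \ref{generic}.
\end{proof}

{\em Proof of Theorem \ref{general}.}
By \ref{two} and \ref{scalar}, we may assume that $n\ge3$ and that $A$ is not scalar. Take $Z$ as in Proposition \ref{glue}. Then $X(Z)$ belongs to $\bigcap_\p\End P_\p=\End P$, is regular modulo every prime and satisfies \eqref{traces}. By Proposition \ref{crit}, $A$ is a commutator.
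\qed

\begin{rem}
In general, one cannot avoid primes at which $c$ fails to be cyclic. Let $L=Kv\cap P$. By \eqref{basis}, $A$ induces an embedding of $\ia^{-1}L$ as a direct summand of $P/L$. If this summand generates $P/L$ under $Z$, then
\[
\textstyle\bigwedge^nP\cong L^{\otimes n}\otimes\ia^{1-n}.
\]
For $P=R^n$, the class of $\ia$ must then be an $n$-th power in the class group. Lemmas \ref{path2} and \ref{path1} serve to get around obstructions of this kind.
\end{rem}

\section{Proof of Theorem \ref{sl}}\label{traceless}

Since $n\ne0$ in $R$, a scalar of trace zero is zero. So we may assume that $A$ is not scalar. The set $S_0$ of all primes containing $n$ is finite. For $\p\in S_0$, let $X_\p=X(Z_\p)$, and let $m=m_\p$ be as in the proof of Lemma \ref{oneprime}. The characteristic polynomial of $X_\p$ is $t^n-mt$. Since $n\ge3$, it follows that
\[
\tr X_\p=0\quad\text{and}\quad\tr X_\p^{n-1}=(n-1)m.
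\]
By Proposition \ref{glue}, there is $Z$, good at all primes, with $X(Z)\equiv X_\p\bmod nm\p R_\p$ for all $\p\in S_0$. Set
\[
X=X(Z)-\tfrac1n\tr\big(X(Z)\big)I.
\]
Then $X\in\End P$, $\tr X=0$, and $X\equiv X_\p\bmod m\p R_\p$ for $\p\in S_0$. Moreover, $X$ is regular modulo every prime and satisfies \eqref{traces}. So $A=[X,Y]$ for some $Y\in\End P$.

We may subtract from $Y$ any polynomial in $X$. It is therefore enough to show that $\tr Y$ belongs to the ideal $J=\tr(R[X])$, and this can be done locally. If $\p\notin S_0$, then $J$ contains $n$, which is a unit of $R_\p$.

Let $\p\in S_0$. Then $n-1$ is a unit of $R_\p$, and $\tr X^{n-1}\equiv(n-1)m\bmod m\p R_\p$. Hence $m\in JR_\p$. In case (a) of the proof of Lemma \ref{oneprime}, $m$ is a unit and we are done.

In case (b), we have $a=m\lambda$. From $\tr A=0$ we get $n\lambda\in aR_\p$, and so $n\in mR_\p$. We now compute over the ring $\overline R=R_\p/mR_\p$. There $A=\lambda I$, and $X$ has a cyclic vector and the characteristic polynomial $t^n$. So we may identify $X$ with the multiplication by $t$ on $\overline R[t]/(t^n)$. Since $n=0$ in $\overline R$, the operator $D=-d/dt$ is well-defined on this module. It satisfies $[X,D]=I$ and $\tr D=0$. Thus $Y-\lambda D$ commutes with $X$, so it is the multiplication by a polynomial $h$. It follows that $\tr Y=nh(0)=0$ in $\overline R$. This means that $\tr Y\in mR_\p\subseteq JR_\p$.
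\qed

\section{A counterexample}\label{counter}

Non-commutators of trace zero over singular rings are well known, see \cite{RR}, \cite{Me} and \cite{Su}. The following example is of the same type. We include it to show that Corollary \ref{singular} needs a hypothesis at the singular points.

\begin{prop}
Let $k$ be a field, $n\ge2$ and $N=n^2-1$. Let
\[
R=k[s^N,s^{N+1},\dots,s^{2N-1}],
\]
the coordinate ring of a curve with one singular point. If $A_0,\dots,A_{N-1}$ is a basis of $\mathfrak{sl}_n(k)$, then the matrix
\[
A=\sum_{i=0}^{N-1}s^{N+i}A_i
\]
has trace zero and is not a commutator over $R$.
\end{prop}

\begin{proof}
Let $\m=s^Nk[s]$ be the maximal ideal of the singular point, so that $\m^2=s^{2N}k[s]$. Assume that $A=[X,Y]$ over $R$. Then $\tr(XA)=0$. Reducing this modulo $\m^2$, we get $\tr\big(X(0)A_i\big)=0$ for all $i$. Hence $X(0)$ is scalar. For the same reason, $Y(0)$ is scalar. So all entries of
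\[
A=\big[X-X(0),\,Y-Y(0)\big]
\]
lie in $\m^2$, which contradicts the definition of $A$.
\end{proof}

\end{document}
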